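\documentclass[a4paper,11pt]{article}
\usepackage[small]{titlesec}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\II}{\mathrm{II}}
\newtheorem{theorem}{Theorem}[section]

\title{A short proof that the strong dimensional Brunn--Minkowski condition implies the (B)-conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Armeniakos and Ulivelli showed, by means of an elliptic equation on the boundary of a convex body, that a strengthened dimensional Brunn--Minkowski inequality implies the (B)-inequality. We obtain their theorem from one-variable calculus, by testing its hypothesis on dilations. The measure need not be even or log-concave. We also remove the boundary equation from the proof of their second theorem, which derives the strengthened inequality from hereditary convexity.
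\end{abstract}

\section{Introduction}

Let $\mu$ be an even log-concave measure on $\R^n$. Two well-known conjectures predict that the concavity of $\mu$ improves on origin-symmetric convex bodies $K,L$, where a convex body is a compact convex set with non-empty interior. The dimensional Brunn--Minkowski conjecture is the inequality
\begin{equation}\label{eq:dimBM}\tag{dim-BM}
\mu((1-t)K+tL)^{\frac1n}\geq(1-t)\mu(K)^{\frac1n}+t\mu(L)^{\frac1n},\qquad t\in[0,1],
\end{equation}
and the (B)-conjecture is the statement that
\begin{equation}\label{eq:B}\tag{B}
t\mapsto\mu(e^tK)\quad\text{is log-concave on }\R.
\end{equation}
Both were first posed for the Gaussian measure, by Gardner and Zvavitch \cite{GZ} and by Banaszczyk (see \cite{Lat}), respectively. In that case \eqref{eq:dimBM} is a theorem of Eskenazis and Moschidis \cite{EM}, and \eqref{eq:B} is a theorem of Cordero-Erausquin, Fradelizi and Maurey \cite{CFM}. Cordero-Erausquin and Rotem \cite{CR} extended both to rotationally invariant measures, and Cordero-Erausquin and Eskenazis \cite{CE} to hereditarily convex ones. A recent preprint of OpenAI \cite{OAI} presents a proof of the logarithmic Brunn--Minkowski conjecture, which implies both conjectures by \cite{LMNZ,Sar}. None of these results is used below.

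Armeniakos and Ulivelli \cite{AU} found a direct link between the two problems: a strengthening of the local form of \eqref{eq:dimBM} for a given measure implies \eqref{eq:B} for the same measure. The aim of this note is to give an elementary proof of that implication.

We follow the notation of \cite{AU}. From now on $\di\mu=e^{-u}\di x$ with $u\in C^2(\R^n)$, and in boundary integrals $\di\mu$ stands for $e^{-u}\di\mathcal H^{n-1}$. A convex body is of class $C^k_+$ if its boundary is $C^k$ and has positive principal curvatures. For $K$ of class $C^2_+$, let $h_K$ be its support function and $\nu_K$ its Gauss map, so that $h_K(\nu_K(x))=\langle x,\nu_K(x)\rangle$ on $\partial K$. A function $\rho\in C^2(\partial K)$ is an admissible perturbation if, for small $|s|$,
\[
h_K+s\,\rho\circ\nu_K^{-1}
\]
is the support function on $\sph^{n-1}$ of a body $K(\rho,s)$ of class $C^2_+$. The concavity power $p(\mu,K)$, a notion due to Livshyts \cite{Liv}, is the largest $p$ for which
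\begin{equation}\label{eq:power}
\left.\frac{\mathrm d^2}{\mathrm ds^2}\,\mu(K(\rho,s))^p\right|_{s=0}\leq0\qquad\text{for all admissible }\rho.
\end{equation}
The measure $\mu$ satisfies the \emph{strong dimensional Brunn--Minkowski condition} if
\begin{equation}\label{eq:strong}
p(\mu,K)\geq\frac{\mu(K)}{\int_{\partial K}h_K(\nu_K)\di\mu}
\end{equation}
for all origin-symmetric $K$ of class $C^2_+$. For even convex $u$ the right-hand side is at least $1/n$, by \eqref{eq:first} below, which explains the name. The main theorem is the following. It is \cite[Theorem~1.1]{AU}, where it is also assumed that $u$ is even and $\nabla^2u$ is positive definite.

\begin{theorem}\label{thm:one}
Let $\di\mu=e^{-u}\di x$ with $u\in C^2(\R^n)$. If $\mu$ satisfies the strong dimensional Brunn--Minkowski condition, then $t\mapsto\mu(e^tK)$ is log-concave on $\R$ for every origin-symmetric compact convex set $K\subset\R^n$.
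\end{theorem}

The proof in \cite{AU} works with the perturbation that is extremal in \eqref{eq:power}. That perturbation solves a non-local elliptic equation on $\partial K$, studied in \cite{AU0}. The argument then combines the regularity of the solution, a formula for the action of the elliptic operator on $h_K(\nu_K)$, a weighted Poincar\'e inequality on $\partial K$, and the variance formulation of \eqref{eq:B}. Our observation is that the extremal perturbation is not needed. A lower bound on $p(\mu,K)$ controls every perturbation, in particular the dilations of $K$, and for these it is already the differential form of \eqref{eq:B}. All the ingredients just listed can therefore be dropped.

Differentiating along dilations is, of course, the usual first step towards \eqref{eq:B}; see \cite{CFM,CR}. Marsiglietti \cite{Mar} argued in the direction opposite to ours, deducing from \eqref{eq:B} the concavity of $r\mapsto\mu(rK)^{1/n}$. Also close to our point of view is a result of Armeniakos, Kolesnikov and Ulivelli \cite[Theorem~1.1]{AKU}. It expresses \eqref{eq:B} through the Rayleigh quotient of a weighted Hilbert--Brunn--Minkowski operator at constant functions, which in their normalization generate the dilations.

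\medskip

The boundary equation enters \cite{AU} a second time, in connection with hereditary convexity. Write $\La_\mu\psi=\Delta\psi-\langle\nabla u,\nabla\psi\rangle$. For $u$ even and convex, $\mu$ is \emph{hereditarily convex} \cite{CE} if
\begin{equation}\label{eq:hered}
\int\Big(\|\nabla^2\psi\|_{\rm HS}^2+\langle(\nabla^2u)\nabla\psi,\nabla\psi\rangle\Big)\di\eta
\geq\frac{\left(\int\La_\mu\psi\di\eta\right)^2}{\int\La_\mu(|x|^2/2)\di\eta}
\end{equation}
whenever $\eta$ has an even log-concave density with respect to $\mu$ and $\psi\in C^2(\R^n)$ is even with $\La_\mu\psi\in L_2(\eta)$. For completeness we also prove \cite[Theorem~1.2]{AU} without the boundary equation.

\begin{theorem}\label{thm:two}
Let $\di\mu=e^{-u}\di x$ with $u\in C^2(\R^n)$ even and convex. Then hereditary convexity of $\mu$ implies the strong dimensional Brunn--Minkowski condition.
\end{theorem}\noindent
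For this second statement we claim no new method. The $L_2$ argument of Kolesnikov and Milman \cite{KM17,KM18} and Kolesnikov and Livshyts \cite{KL}, which \cite{AU} applies to the extremal perturbation, works just as well for an arbitrary one. The proof of Theorem~\ref{thm:one} does not depend on it.

\section{Preliminaries and proofs of the results}

We begin with two standard facts. First, for an origin-symmetric convex body $K$, the function
\[
m(r)=\mu(rK)=r^n\int_Ke^{-u(rx)}\di x,\qquad r>0,
\]
is positive and $C^2$. If $K$ is of class $C^2_+$, differentiation under the integral sign and the divergence theorem for the field $xe^{-u(x)}$ give
\begin{equation}\label{eq:first}
m'(1)=\int_K\big(n-\langle\nabla u,x\rangle\big)\di\mu=\int_{\partial K}h_K(\nu_K)\di\mu>0.
\end{equation}
Second, for every origin-symmetric convex body $K$ there are origin-symmetric bodies $K_j$ of class $C^\infty_+$ such that
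\begin{equation}\label{eq:approx}
e^{-1/j}K\subset K_j\subset e^{1/j}K,\qquad j=1,2,\dots;
\end{equation}
see \cite[Section~3.4]{Sch}. Nothing else is needed for the main theorem.

\paragraph{Proof of Theorem \ref{thm:one}.}
Suppose first that $K$ is of class $C^\infty_+$. Put $p=p(\mu,K)$, and write $m,m',m''$ for the values at $r=1$. By \eqref{eq:first}, the hypothesis \eqref{eq:strong} says that $pm'\geq m$; in particular $p>0$. The smooth function $\rho=h_K(\nu_K)$ is admissible, with $K(\rho,s)=(1+s)K$. Hence \eqref{eq:power} gives $(m^p)''\leq0$, that is, $mm''-(m')^2\leq-p(m')^2$. Therefore
\begin{equation}\label{eq:key}
\left.\frac{\mathrm d^2}{\mathrm dt^2}\log\mu(e^tK)\right|_{t=0}
=\frac{mm''-(m')^2+mm'}{m^2}
\leq\frac{m'\,(m-pm')}{m^2}\leq0.
\end{equation}
Applied to $e^{t_0}K$ in place of $K$, this shows that the second derivative is non-positive at every $t_0\in\R$. So \eqref{eq:B} holds for $K$.

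For an arbitrary origin-symmetric convex body $K$, take $K_j$ as in \eqref{eq:approx}. By continuity of $m$, we have $\mu(e^tK_j)\to\mu(e^tK)$ for every $t$, and log-concavity passes to pointwise limits. Finally, if $K$ has empty interior, then $\mu(e^tK)=0$ for all $t$ and there is nothing to prove. \qed

\medskip

The identity in \eqref{eq:key} also describes exactly how the two conditions are related. The largest exponent for which \eqref{eq:power} holds with the single perturbation $\rho=h_K(\nu_K)$ is $\max\{0,\,1-mm''/(m')^2\}$. This number is at least $m/m'$ if and only if $mm''-(m')^2+mm'\leq 0$. Thus \eqref{eq:B} is precisely the strong dimensional Brunn--Minkowski condition with the admissible perturbations restricted to dilations.

\paragraph{Proof of Theorem \ref{thm:two}.}
Fix an origin-symmetric $K$ of class $C^2_+$ and an admissible $\rho$. Let $\II$ be the second fundamental form of $\partial K$ and ${\rm H}_\mu=\operatorname{tr}\II-\langle\nabla u,\nu_K\rangle$. Let $M,M',M''$ denote the values at $s=0$ of $\mu(K(\rho,s))$ and of its first two derivatives. The classical variation formulas (see \cite{KM18} and \cite[Section~3]{KL}) state that
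\begin{equation}\label{eq:variation}
M'=\int_{\partial K}\rho\di\mu,\qquad
M''=\int_{\partial K}\Big({\rm H}_\mu\rho^2-\langle\II^{-1}\nabla_{\partial K}\rho,\nabla_{\partial K}\rho\rangle\Big)\di\mu.
\end{equation}
Set $a=\int_{\partial K}h_K(\nu_K)\di\mu$. We have to check \eqref{eq:power} with the exponent $M/a>0$, which amounts to
\begin{equation}\label{eq:goal}
M''+\frac{(M')^2}{a}\leq\frac{(M')^2}{M}.
\end{equation}

We may assume that $K$ is of class $C^\infty_+$ and that $\rho$ is smooth. Indeed, $h_K$ and $f=\rho\circ\nu_K^{-1}$ lie in $C^2(\sph^{n-1})$, the latter by admissibility. Under the substitution $x=\nabla h_K(\theta)$ one has $\II^{-1}=\nabla^2h_K|_{\theta^\perp}$ and $\nabla_{\partial K}\rho=\II\,\nabla_{\sph^{n-1}}f$, and the Jacobian is $\det\II^{-1}$. Thus all terms of \eqref{eq:goal} are continuous in $(h_K,f)$ for the $C^2$ norm. We can then approximate $f$ by smooth functions and $h_K$ by smooth even ones, positivity of $\nabla^2h_K|_{\theta^\perp}$ being an open condition.

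The Neumann problem
\[
\La_\mu\psi=M'/M\quad\text{in }K,\qquad\langle\nabla\psi,\nu_K\rangle=\rho\quad\text{on }\partial K
\]
satisfies the compatibility condition $\int_K(M'/M)\di\mu=\int_{\partial K}\rho\di\mu$. Since $\partial K$ and $\rho$ are smooth and $\nabla u$ is $C^1$, it has a solution $\psi$ that is $C^2$ up to the boundary; see \cite[Section~6.7]{GT}. Put
\[
\Gamma(\psi)=\int_K\Big(\|\nabla^2\psi\|_{\rm HS}^2+\langle(\nabla^2u)\nabla\psi,\nabla\psi\rangle\Big)\di\mu.
\]
The weighted Reilly formula (\cite{KM17}, \cite[Theorem~2.1]{KM18}), valid for any $\psi\in C^2(K)$ with normal derivative $\rho$, reads
\[
\int_K(\La_\mu\psi)^2\di\mu=\Gamma(\psi)+\int_{\partial K}\Big({\rm H}_\mu\rho^2+\langle\II\,\nabla_{\partial K}\psi,\nabla_{\partial K}\psi\rangle-2\langle\nabla_{\partial K}\psi,\nabla_{\partial K}\rho\rangle\Big)\di\mu.
\]
As $\langle\II\,v,v\rangle-2\langle v,w\rangle\geq-\langle\II^{-1}w,w\rangle$, the boundary integral is at least $M''$ by \eqref{eq:variation}. Hence
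\begin{equation}\label{eq:L2}
\frac{(M')^2}{M}\geq\Gamma(\psi)+M''.
\end{equation}
Let $\psi_e(x)=(\psi(x)+\psi(-x))/2$, extended to an even $C^2$ function on $\R^n$. Since $u$ is even, $\La_\mu\psi_e=M'/M$ in $K$. The quadratic form $\Gamma$ is non-negative, hence convex, and is invariant under $x\mapsto-x$, so $\Gamma(\psi)\geq\Gamma(\psi_e)$. Now apply \eqref{eq:hered} to $\psi_e$, with $\eta$ the restriction of $\mu$ to $K$. The denominator there equals $a$ by \eqref{eq:first}, and we obtain
\[
\Gamma(\psi)\geq\Gamma(\psi_e)\geq\frac{(M')^2}{a}.
\]
Inserting this in \eqref{eq:L2} gives \eqref{eq:goal}. \qed

\end{document}
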